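\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\bd}{bd}

\begin{document}
\title[Cohomology of vector fields]{Cohomology of Lie algebras of vector fields with coefficients in jet modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
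Let $\V$ be the Lie algebra of vector fields on a smooth complex affine variety. Its cohomology with nontrivial coefficients is studied in all degrees, with no continuity or locality condition on the cochains. It is proved that $H^*(\V,\V^{\otimes r})=0$ for every $r\ge1$, and a product formula is obtained for coefficients in tensor fields. For affine curves the cohomology of all tensor density modules is computed. In particular the adjoint cohomology of the Witt algebra vanishes in every degree. As applications, $\V$ is formally rigid, and the enveloping algebra of the Virasoro algebra has no nontrivial formal deformation.
\end{abstract}
\maketitle

\noindent{\em 2020 Math. Subj. Class.:} 17B56, 17B66, 17B68, 16S80

\section{Introduction}

Throughout, $\Z$ and $\C$ stand for the integers and the complex numbers, and unmarked $\otimes$ and $\Hom$ are over $\C$. If $M$ is a module over a Lie algebra $\g$, then $H^*(\g,M)$ is the cohomology of the full complex $C^*(\g,M)=\Hom(\Lambda^*\g,M)$, and $H^*(\g)=H^*(\g,\C)$.

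Let $X$ be a smooth connected affine variety of dimension $n\ge1$, with coordinate ring $A$, and let $\V=\Der A$. For $X=\C^*$ this is the {\em Witt algebra} $W$, with basis $d_m=t^{m+1}\frac d{dt}$, $m\in\Z$, and bracket
$$[d_m,d_k]=(k-m)d_{m+k}.$$
Its universal central extension is the Virasoro algebra $\Vir$. Other curves give the Krichever--Novikov algebras.

The continuous cohomology of smooth vector fields on a manifold is classical. Trivial coefficients were treated by Gelfand and Fuks, Haefliger, and Bott and Segal, and tensor coefficients by Tsujishita \cite{Ts}; see \cite{Fu}. These results do not determine the cohomology of $\V$, because an algebraic cocycle need not be continuous. The algebraic problem with trivial coefficients was solved by Hennion and Kapranov \cite{HK}.

With nontrivial coefficients, the known results concern low degrees or special cochains. Skryabin \cite{Sk} treated degree one. Fialowski \cite{Fi} and Schlichenmaier \cite{Sc} proved that $H^2(W,W)=0$. Ecker and Schlichenmaier \cite{ES1,ES2} proved that $H^3(W,W)=0$ and obtained low degree results for the tensor density modules. Billig and Dykes \cite{BD} worked in all degrees, but only with cochains that are differential operators. To our knowledge, the expected vanishing of $H^q(W,W)$ for all $q$ has remained open, as has the computation of the higher cohomology of the tensor density modules. We settle both problems, and prove the vanishing for every $X$.

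The method starts from the paper \cite{LLZ} of Liu, Lu and Zhao. On their modules $\mathcal N(M,\alpha)$ the operator $d_m$ depends polynomially on $m$, and they exploit this by taking finite differences in $m$. Such differences were later central to \cite{BF}. A cochain is usually not polynomial in its indices, but we can sort cochains by the finite differences that kill them. This gives an algebraic form of the diagonal filtration of Gelfand and Fuks, which also plays a role in \cite{HK}. The new point is that, after resolving the coefficients, the multilinear maps form an injective module over the ring of finite differences. The theorem of Matlis \cite{Ma} then breaks the full complex into complexes of differential operators.

In Sect.~2 we define jet modules, which generalize the modules of \cite{LLZ} with $\dim M<\infty$. In Sect.~3 we construct the filtration. In Sect.~4 we prove that $H^*(\V,\V^{\otimes r})=0$ for $r\ge1$. We also prove an algebraic counterpart of Tsujishita's product formula, which reduces tensor coefficients to coefficients in $A$. For $n\ge2$ we show that $H^q(\V,A)$ is finite dimensional, but give no closed formula for it. In Sect.~5 we obtain the complete answer for curves, with $W$ and $\Vir$ as examples. Sect.~6 contains the applications to deformations.

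\section{Constructing the coefficient modules}

Let $\D$ be the ring of differential operators on $X$, let $\Omega^p$ be the module of $p$-forms, and let $I$ be the kernel of the multiplication $A\otimes A\to A$. For $A$-modules $E$ and $N$, the ring $A\otimes A$ acts on $\Hom(E,N)$ by $((f\otimes g)\varphi)(e)=f\varphi(ge)$. The map $\varphi$ is a {\em differential operator} if $I^s\varphi=0$ for some $s$. For $X=\C^*$ and $E=W$ this condition reads
\begin{equation}\label{difference}
\sum_{i=0}^s\binom si(-1)^{s-i}t^{-i}\varphi(d_{m+i})=0,\qquad\forall\ m\in\Z.
\end{equation}
Thus powers of $I$ play the role of the finite differences of \cite[Lemma 3]{LLZ}.

An {\em $A\V$-module} is an $A$-module $N$ with an action of $\V$ such that $u(fv)=f\,uv+u(f)v$. We call it {\em local} if $u\mapsto uv$ is a differential operator $\V\to N$ for each $v\in N$.

The space $A\otimes\V$ is a Lie algebra under
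$$[f\otimes u,g\otimes w]=fg\otimes[u,w]+fu(g)\otimes w-gw(f)\otimes u,$$
and it acts on every $A\V$-module. The kernel $\K=I(A\otimes\V)$ of the multiplication $A\otimes\V\to\V$ is an ideal. It is a Lie algebra over $A$ and acts $A$-linearly. The left $\D$-modules are the $A\V$-modules killed by $\K$.

Let $L_s$, $s\ge0$, be the Lie algebra of formal vector fields in $y_1,\dots,y_n$ vanishing to order at least $s+1$ at the origin. Then $L_0=\mathfrak{gl}_n\ltimes L_1$. For $L_0$ and $L_1$ only, we use continuous cochains, that is, cochains factoring through a quotient by some $L_s$.

A {\em chart} is a principal open set $U\subset X$ with a basis $\partial_1,\dots,\partial_n$ of commuting vector fields. \'Etale coordinates provide a covering of $X$ by charts. On a chart, the Taylor expansion
$$g\otimes\sum_if_i\partial_i\longmapsto\sum_{i,\kappa}g\,\frac{\partial^\kappa f_i}{\kappa!}\,y^\kappa\partial_{y_i}$$
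identifies the localization of $\K/I^s\K$ with $\mathcal O(U)\otimes L_0/L_s$. Hence $L_0$ acts $\mathcal O(U)$-linearly on the localization $N_U$ of any local module $N$.

Let $V$ be a finite dimensional $L_0$-module killed by some $L_s$. A {\em jet module with fibre $V$} is a local $A\V$-module $\E$ such that $\E_U\cong\mathcal O(U)\otimes V$, compatibly with $\mathcal O(U)$ and $L_0$, on the charts of some covering. Such a module is finitely generated and projective over $A$. A complex of jet modules with fibre $V^\bullet$ is defined in the same way; its differentials are $A$-linear and commute with $\V$.

\medskip\noindent{\bf Example 1.} Let $X=\C^*$, $\partial=t\frac d{dt}$ and $\bar d_i=y^{i+1}\partial_y$. The module $\mathcal N(V,\alpha)=V\otimes\C[t^{\pm1}]$ of \cite{LLZ}, given by
$$d_m(v\otimes t^k)=\Big(\alpha+k+\sum_{i\ge0}\frac{m^{i+1}}{(i+1)!}\bar d_i\Big)v\otimes t^{k+m},$$
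is a jet module with fibre $V$. Write $\C_\lambda$ for the one dimensional module with $\bar d_0=\lambda$. The modules $\mathcal N(\C_\lambda,\alpha)$ are the tensor density modules, and $W=\mathcal N(\C_{-1},0)$.

\medskip\noindent{\bf Example 2.} Let $G$ be the proalgebraic group of automorphisms of $\C[[y_1,\dots,y_n]]$, with Lie algebra $L_0$. A finite dimensional rational $G$-module $V$ defines a bundle associated with the bundle of formal coordinate systems on $X$. Its sections form a jet module $\E(V)$ with fibre $V$. The functor $\E(-)$ is exact, and a chart trivializes all $\E(V)$ functorially. The modules $A$, $\V$, $\Omega^p$ and all modules of tensor fields arise in this way.

\medskip

For an $A$-module $N$, let $\Diff_a(N)$ be the space of maps $\V^{\otimes a}\to N$ that are differential operators in each argument. With $J^s=(A\otimes\V)/I^{s+1}(A\otimes\V)$ we have
\begin{equation}\label{diff}
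\Diff_a(N)=\varinjlim_s\Hom_A(J^s\otimes_A\dots\otimes_AJ^s,N).
\end{equation}
Each $J^s$ is finitely generated and projective. So $\Diff_a$ is exact, and the values of any one of its elements lie in a finitely generated submodule of $N$. If $N$ is a local $A\V$-module, the alternating elements of the $\Diff_a(N)$ form a subcomplex $C^*_\loc(\V,N)$ of $C^*(\V,N)$. The next lemma is the usual Hochschild--Serre argument; compare \cite{Fu,BD}.

\begin{lemma}\label{local}
Let $N^\bullet$ be a bounded complex of local $A\V$-modules. If $H^*(L_0,N^\bullet_U)=0$ for all charts $U$ of some covering, then the total complex $C^*_\loc(\V,N^\bullet)$ is acyclic.
\end{lemma}

\begin{proof}
Extend cochains $A$-multilinearly to $A\otimes\V$. Filter them by letting the $i$-th term consist of the $p$-cochains that vanish whenever $p-i+1$ arguments lie in $\K$. Since $(A\otimes\V)/\K=\V$ is projective of rank $n$, the filtration is finite and its quotients are
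$$\Omega^i\otimes_AC_A^{*-i}(\K,N^\bullet),\qquad 0\le i\le n.$$
Here $C_A^*$ denotes the $A$-multilinear cochains factoring through some $\K/I^s\K$. The differential of $C^*_A(\K,N^\bullet)$ is $A$-linear, and the localization of this complex to $U$ is $C^*(L_0,N_U^\bullet)$. Hence all the quotients are acyclic.
\end{proof}

\section{Filtering the cochains by finite differences}

We call the tensor factors of $A^{\otimes m}$ {\em slots}. Let $I_{ij}\subset A^{\otimes m}$ be the ideal generated by $I$ placed in slots $i$ and $j$. For a partition $\pi$ of the slots into $|\pi|$ blocks, let $\mathfrak a_\pi$ be the sum of the $I_{ij}$ with $i,j$ in the same block. For an $A^{\otimes m}$-module $H$, let $\Gamma_\pi H$ be the set of elements killed by a power of $\mathfrak a_\pi$, and put
$$H_\pi=\Gamma_\pi H\Big/\sum_{\pi'\text{ strictly coarser than }\pi}\Gamma_{\pi'}H,\qquad F_kH=\sum_{|\pi|\le k}\Gamma_\pi H.$$
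Then $F_0H=0$ and $F_mH=H$.

\begin{lemma}\label{matlis}
If $H$ is injective, the natural map $\bigoplus_{|\pi|=k}H_\pi\to F_kH/F_{k-1}H$ is bijective.
\end{lemma}

\begin{proof}
By \cite{Ma}, $H$ is a direct sum of injective hulls $E(\mathfrak p)$ of modules $A^{\otimes m}/\mathfrak p$ with $\mathfrak p$ prime. Each element of $E(\mathfrak p)$ is killed by a power of $\mathfrak p$, and elements outside $\mathfrak p$ act bijectively. A prime $\mathfrak p$ determines the partition in which $i\ne j$ share a block exactly when $I_{ij}\subset\mathfrak p$. Grouping the summands by this partition, we get $H=\bigoplus_\pi H(\pi)$. Then $\Gamma_\pi H$ is the sum of the $H(\pi')$ with $\pi'$ equal to or coarser than $\pi$. Both sides of the map are therefore identified with $\bigoplus_{|\pi|=k}H(\pi)$.
\end{proof}

Fix $r\ge1$, jet modules $\E_1,\dots,\E_r$ and a left $\D^{\otimes r}$-module $P$. Put
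\begin{equation}\label{coeff}
B=A^{\otimes r},\qquad M=(\E_1\otimes\dots\otimes\E_r)\otimes_BP.
\end{equation}
Let $\rho_j$ be the action of $\V$ on $M$ through $\E_j$ and the $j$-th factor of $\D^{\otimes r}$. These actions commute, and we let $\V$ act by their sum.

For the rest of this section, {\em assume that $P$ is injective over $B$}. Then so is $M$. The space
$$\cH_p=\Hom(\V^{\otimes p},M)$$
is a module over $A^{\otimes(r+p)}$, with $r$ {\em coefficient slots}, numbered $1,\dots,r$, and $p$ {\em argument slots}. It is injective, because the functor
$$\Hom_{A^{\otimes(r+p)}}(-,\cH_p)=\Hom_B(-\otimes_{A^{\otimes p}}\V^{\otimes p},M)$$
is exact. Its alternating part is $C^p(\V,M)$.

For each slot $j$ we define $T_j:\cH_p\to\cH_{p+1}$, calling the new argument $u_0$ and its slot $0$. If $j$ is a coefficient slot, $T_jc$ is obtained by applying $\rho_j(u_0)$ to the value of $c$. If $j$ is an argument slot, $T_jc$ is obtained by replacing the argument $u$ in that slot by $[u_0,u]$.

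\begin{lemma}\label{support}
We have $T_j\Gamma_\pi\cH_p\subset\Gamma_{\pi^+}\cH_{p+1}$, where $\pi^+$ is obtained from $\pi$ by adding slot $0$ to the block of $j$.
\end{lemma}

\begin{proof}
First, $T_jc$ is killed by a power of $I_{0j}$. For an argument slot this holds because the bracket vanishes on $I^2(\V\otimes\V)$. For a coefficient slot it holds because $\E_j$ is local and finitely generated. Indeed, by the Leibniz rule one power of $I$ then kills all the maps $u\mapsto\rho_j(u)v$, $v\in M$.

Second, for $f\in A^{\otimes(r+p)}$ the Leibniz rule shows that $[T_j,f]$ is $A^{\otimes(r+p)}$-linear. So $\mathfrak a_\pi^sc=0$ implies $\mathfrak a_\pi^{s+1}T_jc=0$. Since $\mathfrak a_\pi$ and $I_{0j}$ generate $\mathfrak a_{\pi^+}$, the lemma follows.
\end{proof}

The Chevalley--Eilenberg differential $d$ is a linear combination of the $T_j$ followed by permutations of the arguments. Hence the spaces $F_kC^p=C^p(\V,M)\cap F_k\cH_p$ form subcomplexes. This filtration is finite in each degree.

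Given a partition, we call a slot {\em near} if it lies in the block of slot $1$, and {\em far} otherwise. For $u\in\V$ and $j\le r$, composition with $\rho_j(u)$ is a differential operator on $\cH_q$, so it preserves every $\Gamma_\pi\cH_q$. We make $(\cH_q)_\pi$ an $A\V$-module by letting $A$ act through slot $1$ and $\V$ act by
\begin{equation}\label{near}
\rho_\pi=\sum_{j\le r,\ j\text{ near}}\rho_j .
\end{equation}
This module is local by Lemma \ref{support}. Let $N^{k,q}(M)$ be the alternating part of $\bigoplus_\pi(\cH_q)_\pi$, where $\pi$ runs over the partitions with $k$ blocks in which all $q$ arguments are far. It is a direct summand of this sum as an $A\V$-module.

Here is the main result of this section.

\begin{proposition}\label{key}
The complex $C^*(\V,M)$ has a filtration, finite in each degree and natural in the $\E_j$, whose quotients are the complexes
$$C_\loc^{*-q}\big(\V,N^{k,q}(M)\big),\qquad k\ge1,\ q\ge0.$$
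\end{proposition}

\begin{proof}
Taking alternating parts is exact. So by Lemma \ref{matlis}, $F_kC^p/F_{k-1}C^p$ is the alternating part of $\bigoplus_{|\pi|=k}(\cH_p)_\pi$. Write it as $\bigoplus_{a+q=p}Q^{a,q}$, where $Q^{a,q}$ comes from the partitions with $a$ near and $q$ far arguments. By Lemma \ref{support}, $d=d'+d''$, where $d'$ raises $a$ by one and $d''$ raises $q$ by one. We refine the filtration $F$ by filtering this double complex by $q$. It remains to identify $(Q^{*,q},d')$.

\medskip
{\bf Claim 1:} $Q^{a,q}\cong C^a_\loc(\V,N^{k,q}(M))$.

An element of $Q^{a,q}$ is determined by its components in which the first $a$ arguments are near and the last $q$ are far. The only condition on these components is alternation in each of the two groups of arguments.

Write $\cH_{a+q}=\Hom(\V^{\otimes a},\cH_q)$. For a partition $\pi$ of the slots of $\cH_q$, let $\tilde\pi$ be obtained by adding the first $a$ argument slots to the block of slot $1$. The ideal $\mathfrak a_{\tilde\pi}$ is generated by $\mathfrak a_\pi$ and the ideals linking these $a$ slots to slot $1$. Powers of the latter ideals kill exactly the elements of $\Diff_a(\cH_q)$. By \eqref{diff}, such an element is killed by a power of $\mathfrak a_\pi$ if and only if each of its values is. Therefore
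$$\Gamma_{\tilde\pi}\cH_{a+q}=\Diff_a(\Gamma_\pi\cH_q).$$
The partitions coarser than $\tilde\pi$ are the $\widetilde{\pi'}$ with $\pi'$ coarser than $\pi$. As $\Diff_a$ is exact, we get $(\cH_{a+q})_{\tilde\pi}=\Diff_a((\cH_q)_\pi)$. Summing over $\pi$ and taking alternating parts proves Claim 1.

\medskip
{\bf Claim 2:} Under this isomorphism $d'$ is the differential of the complex $C^*_\loc(\V,N^{k,q}(M))$.

Take $c\in Q^{a,q}$, and consider the component of $dc(u_0,\dots,u_a,w_1,\dots,w_q)$ in which the $u$'s are near and the $w$'s are far. By Lemma \ref{support}, the terms containing $[u_i,w_l]$ do not contribute, since they put $u_i$ and $w_l$ in one block. The terms containing $\rho_j(u_i)$ with $j$ far do not contribute either. The terms containing $\rho_j(w_l)$ or $[w_l,w_{l'}]$ could only come from a component of $c$ with $a+1$ near arguments, and there is none. What remains is
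$$\sum_i(-1)^i\rho_\pi(u_i)c(\dots,\hat u_i,\dots;w)+\sum_{i<l}(-1)^{i+l}c([u_i,u_l],\dots,\hat u_i,\dots,\hat u_l,\dots;w).$$
This is Claim 2. All the constructions are natural in the $\E_j$, so the proof is complete.
\end{proof}

\section{Vanishing theorems and the product formula}

We first remove the assumption on $P$. The ring $\D^{\otimes r}$ is flat over $B$, so an injective $\D^{\otimes r}$-module is injective over $B$. Moreover $C^*(\V,M)$ is an exact functor of $P$ in \eqref{coeff}. By taking an injective resolution, we see that a vanishing statement for all $B$-injective $P$ implies the same statement for all $P$.

\begin{theorem}\label{acyclic}
Let $\E^\bullet$ be a bounded complex of jet modules with fibre $V^\bullet$. If $H^*(L_0,V^\bullet)=0$, then $H^*(\V,\E^\bullet\otimes_AP)=0$ for every $\D$-module $P$.
\end{theorem}

\begin{proof}
We may assume that $P$ is injective over $A$, and apply Proposition \ref{key} with $r=1$. The terms of $\E^\bullet$ are finitely generated and projective, so
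$$N^{k,q}(\E^\bullet\otimes_AP)=\E^\bullet\otimes_AN^{k,q}(P).$$
The algebra $\K$ kills $P$, and hence it kills $N^{k,q}(P)$. On a chart trivializing $\E^\bullet$, the $L_0$-cohomology of this complex is thus $H^*(L_0,V^\bullet)\otimes N^{k,q}(P)_U=0$. By Lemma \ref{local}, all quotients of the filtration are acyclic.
\end{proof}

\begin{theorem}\label{adjoint}
For every smooth affine variety $X$ as above,
$$H^q(\V,\V^{\otimes r})=0,\qquad\forall\ q\ge0,\ r\ge1.$$
In particular $H^*(\V,\V)=0$.
\end{theorem}

\begin{proof}
We prove that $H^*(\V,M)=0$ for $M=\V^{\otimes r}\otimes_BP$ and every $\D^{\otimes r}$-module $P$; the theorem is the case $P=B$. Assume that $P$ is injective over $B$. Let $N=(\cH_q)_\pi$, and let $U$ be a chart with \'etale coordinates $x_1,\dots,x_n$. By Proposition \ref{key} and Lemma \ref{local}, it suffices to prove that $H^*(L_0,N_U)=0$.

Let $m\ge1$ be the number of near coefficient slots. For $f\in A$, write $f^{(j)}$ for $f$ acting in slot $j$. If $j$ is near, $f^{(j)}-f^{(1)}$ is locally nilpotent on $N$. So localizing to $U$ in slot $1$ localizes all near slots. We have
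$$N=\V^{\otimes r}\otimes_B\Hom(\V^{\otimes q},P)_\pi,$$
where the second factor is a $\D^{\otimes r}$-module. Trivializing the near factors $\V$ by $\partial_1,\dots,\partial_n$, we write $N_U=(\C^n)^{\otimes m}\otimes N'$ with $N'$ a module over the differential operators on $U^m$.

The element $\epsilon=\sum_iy_i\partial_{y_i}$ of $L_0$ is the Taylor expansion of $\sum_i(1\otimes x_i\partial_i-x_i\otimes\partial_i)$. By \eqref{near} it acts on $N_U$ as
$$-m+\sum_{\substack{1<j\le r\\ j\text{ near}}}\ \sum_{i=1}^nz_{ij}\partial_i^{(j)},\qquad z_{ij}=x_i^{(j)}-x_i^{(1)}.$$
The term $-m$ comes from $\sum_i[x_i\partial_i,\partial_l]=-\partial_l$. The operators $z_{ij}\partial_i^{(j)}$ commute with one another, and each $z_{ij}$ is locally nilpotent. When $[\partial,z]=1$ we have
$$\partial^sz^s=(z\partial+1)(z\partial+2)\cdots(z\partial+s).$$
Hence $\epsilon$ is locally finite on $N_U$, with all eigenvalues at most $-m$.

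On the continuous dual of $L_0$, the element $\epsilon$ is diagonalizable with eigenvalues at most $0$. So it acts bijectively on $C^*(L_0,N_U)$. It is also homotopic to zero by Cartan's formula. Therefore $H^*(L_0,N_U)=0$.
\end{proof}

For a finite dimensional rational $G$-module $V$, the rational cohomology of $G$ is
$$H^*(G,V)=H^*(L_1,V)^{GL_n};$$
see \cite{Ho}. Its total dimension is finite, because the part of $C^*(L_1,V)$ of $\epsilon$-weight zero is finite dimensional. For the same reason of weights, $H^*(G,\C)=\C$.

\begin{theorem}\label{product}
For every finite dimensional rational $G$-module $V$ and every $\D$-module $P$, there is an isomorphism of graded $H^*(\V)$-modules
$$H^*(\V,\E(V)\otimes_AP)\cong H^*(\V,P)\otimes H^*(L_1,V)^{GL_n}.$$
\end{theorem}

\begin{proof}
Every rational $G$-module is the union of its finite dimensional submodules. So $H^j(G,V)$ is the space of morphisms $\C[-j]\to V$ in the bounded derived category of finite dimensional rational $G$-modules. Consider the tautological morphism
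$$\bigoplus_jH^j(G,V)\otimes\C[-j]\longrightarrow V,$$
and let $V^\bullet$ be its cone. Since $H^*(G,\C)=\C$, we have $H^*(G,V^\bullet)=0$.

Thus $H^*(L_1,V^\bullet)$ is a direct sum of nontrivial finite dimensional simple $\mathfrak{gl}_n$-modules. Such modules have no $\mathfrak{gl}_n$-cohomology, so $H^*(L_0,V^\bullet)=0$ by the Hochschild--Serre spectral sequence. Now apply the exact functor $\E(-)\otimes_AP$ to the morphism above. By Theorem \ref{acyclic}, the resulting morphism induces an isomorphism on $H^*(\V,-)$.
\end{proof}

To study the factor $H^*(\V,P)$ we recall the result of \cite{HK}. It was not used above.

\begin{theorem}[Hennion--Kapranov]\label{HK}
The graded algebra $H^*(\V)$ is isomorphic to the cohomology of the space of continuous sections of the Gelfand--Fuks fibration over $X(\C)$. It is finite dimensional in each degree. If $X$ is a curve with first Betti number $b$, it is the free graded commutative algebra on $b$ generators of degree $2$ and one generator of degree $3$.
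\end{theorem}

Let $H_\dR^*(P)$ be the cohomology of the de Rham complex $\Omega^\bullet\otimes_AP$. This is a complex of $\V$-modules; let $\mathbb H^*(P)$ be its hypercohomology over $\V$.

\begin{proposition}\label{finite}
If $H^*_\dR(P)$ is finite dimensional, for instance if $P=A$, then every $H^q(\V,\E(V)\otimes_AP)$ is finite dimensional.
\end{proposition}

\begin{proof}
By Theorem \ref{product} it suffices to treat $H^q(\V,P)$. The action of $\V$ on $H^*_\dR(P)$ is trivial, so $\mathbb H^q(P)$ is finite dimensional by Theorem \ref{HK}. There is a spectral sequence
$$E_1^{p,q}=H^q(\V,\Omega^p\otimes_AP)\Longrightarrow\mathbb H^{p+q}(P).$$
For $p\ge1$ the fibre of $\Omega^p$ has no $G$-invariants. By Theorem \ref{product}, $E_1^{p,q}$ is then a finite sum of spaces $H^{q'}(\V,P)$ with $q'<q$. The differentials leaving $E_1^{0,q}=H^q(\V,P)$ land in subquotients of $E_1^{p,q-p+1}$ with $1\le p\le n$, and $E_\infty^{0,q}$ is finite dimensional. Induction on $q$ finishes the proof.
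\end{proof}

\section{Curves and examples}

In this section $X$ is a curve with first Betti number $b$. Let $S\subset H^*(\V)$ be the polynomial algebra generated by $H^2(\V)\cong\C^b$.

Since $X$ is affine, its tangent bundle has a connection $\nabla$. Define $\delta\in C^1(\V,A)$ by $\delta(u)=\nabla u\in\Omega^1\otimes_A\V=A$. In a local coordinate $x$ we have $\delta(f\partial)=f'+\Gamma f$ for some function $\Gamma$, and substitution shows that $\delta$ is a cocycle. We obtain two more cocycles, with values in $\Omega^1$:
$$\gamma(u)=d(\delta(u)),\qquad\eta(u,v)=\delta(u)\gamma(v)-\delta(v)\gamma(u).$$
The cyclic sum $\Wr(u,v,w)=\sum\iota_u\eta(v,w)\in A$ is the Wronskian of the local coefficients of $u,v,w$. Let $\bd(u\wedge v\wedge w)$ be the cyclic sum of $[u,v]\wedge w$. The cocycle identity for $\eta$ reads
\begin{equation}\label{wr}
\eta(\bd z)=d(\Wr(z)),\qquad\forall\ z\in\Lambda^3\V.
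\end{equation}

\begin{lemma}\label{cycle}
There is $z\in\Lambda^3\V$ with $\bd z=0$ and $\Wr(z)=1$.
\end{lemma}

\begin{proof}
We view elements of $\V^{\otimes3}$ as sections over $X^3$. The operator $\Wr$ has total order three. On sections vanishing to order three along the small diagonal it is linear over $A^{\otimes3}\to A$ and locally surjective. So there is $z_0$ with $\Wr(z_0)=1$.

Represent $\bd z_0$ by a skew tensor $y\in\V\otimes\V$. If $y\ne0$, its order of vanishing along the diagonal is odd. The order is not one, because the bracket kills $y$ by the Jacobi identity. It is not three, because $\eta(y)=0$ by \eqref{wr}, while $\eta$ has order three and takes the value $-12\,dx$ on $(x_2-x_1)^3\partial\otimes\partial$. Hence $y\in I^4(\V\otimes\V)$.

The map $u\otimes v\otimes w\mapsto[u,v]\otimes w$ sends $I_{12}\V^{\otimes3}$ onto $\V\otimes\V$, and is linear there over the map $A^{\otimes3}\to A^{\otimes2}$ multiplying the first two factors. So $y$ is the image of some $z_1\in I_{12}I_{13}^2I_{23}^2\V^{\otimes3}$. The other two terms of $\bd z_1$ vanish, since the bracket kills $I^2(\V\otimes\V)$. Thus $\bd z_1=\bd z_0$. Also $\Wr(z_1)=0$, since $z_1$ vanishes to order five along the small diagonal. Take $z=z_0-z_1$.
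\end{proof}

\begin{theorem}\label{curve}
Let $P$ be a $\D$-module on the curve $X$.
\begin{enumerate}
\item If $\lambda\in\C$ is not of the form $(3j^2\pm j)/2$ with $j\ge0$ an integer, then $H^*(\V,\E\otimes_AP)=0$ for every jet module $\E$ with fibre $\C_\lambda$.
\item If $\lambda=(3j^2\pm j)/2$, then as graded $S$-modules
$$H^{*+j}\big(\V,(\Omega^1)^{\otimes\lambda}\otimes_AP\big)\cong S\otimes\Lambda(\delta)\otimes H^*_\dR(P),\qquad\deg\delta=1.$$
\end{enumerate}
\end{theorem}

\begin{proof}
By Goncharova's theorem \cite{Go}, for $j\ge1$ the space $H^j(L_1)$ is two dimensional, with $\epsilon$-weights $-(3j^2\pm j)/2$. So (1) follows from Theorem \ref{acyclic}, and Theorem \ref{product} reduces (2) to $\lambda=0$. Put $h^q=H^q(\V,P)$, $\mathbb H=\mathbb H^*(P)$ and $Y=S\otimes H^*_\dR(P)$.

\medskip
{\bf Claim 1:} Multiplication by $\gamma$ is a bijection $h^{q-1}\to H^q(\V,\Omega^1\otimes_AP)$.

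The cocycle $\gamma$ defines an extension $0\to\Omega^1\to\E\to A\to0$ of $A\V$-modules. This is a jet module. Its fibre $V$ has a basis $v_0,v_1$ of $\epsilon$-weights $0,1$ with $\bar d_1v_0=2v_1$. The weight zero part of $C^*(L_1,V)$ is spanned by $v_0$ and its nonzero coboundary, so $H^*(L_0,V)=0$. By Theorem \ref{acyclic}, $H^*(\V,\E\otimes_AP)=0$. The connecting homomorphism is therefore bijective, which is Claim 1.

\medskip
Let $\Theta\in\mathbb H^3(A)$ be the class of $\eta$.

\medskip
{\bf Claim 2:} There is an $S$-linear embedding $Y\subset\mathbb H$ such that $\Theta$ is injective on $Y$ and $\mathbb H=Y\oplus\Theta Y$.

On the total complex $C^*(\V,\Omega^\bullet\otimes_AP)$, let $\iota$ be the derivation that contracts the form with a new argument and alternates. By Cartan's formulas, $e^{\pm\iota}$ carries the differential to the one for the trivial action of $\V$ on the de Rham complex. It respects products. Together with Theorem \ref{HK}, this gives
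$$\mathbb H\cong H^*(\V)\otimes H_\dR^*(P),$$
compatibly with the action of $\mathbb H^*(A)\cong H^*(\V)\otimes H^*_\dR(A)$.

Here $\Theta=\theta+\theta'$ with $\theta\in H^3(\V)$ and $\theta'\in H^2(\V)\otimes H^1_\dR(A)$. The value of $\theta$ on a cycle $z$ is $\pm\Wr(z)$, so $\theta\ne0$ by Lemma \ref{cycle}. Theorem \ref{HK} now gives $H^*(\V)=S\oplus\theta S$, with $\theta$ injective on $S$. Since $\theta'Y\subset Y$, Claim 2 follows.

\medskip
By Claim 1, the long exact sequence of the de Rham complex takes the form
$$h^{q-2}\xrightarrow{\ \kappa\ }\mathbb H^q\xrightarrow{a\mapsto\bar a}h^q\xrightarrow{\ \sigma\ }h^{q-1}\xrightarrow{\ \kappa\ }\mathbb H^{q+1}.$$
Here $\gamma\sigma(c)$ is the de Rham differential of $c$, and $\kappa(c)$ is the class of $\gamma c$. For $a\in\mathbb H$, the Leibniz rule and the definition of $\eta$ give
$$\sigma(\delta\bar a)=\pm\bar a,\qquad\kappa(\bar a)=0,\qquad\kappa(\delta\bar a)=\pm\Theta a.$$

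We show by induction on $q$ that $(a,a')\mapsto\bar a+\delta\bar a'$ is a bijection $Y^q\oplus Y^{q-1}\to h^q$. Suppose this holds in degrees below $q$. By Claim 2, $\kappa(h^{q-2})=\Theta Y^{q-3}$, and the kernel of $\kappa$ on $h^{q-1}$ is the isomorphic image of $Y^{q-1}$. So we have an exact sequence
$$0\to Y^q\to h^q\to Y^{q-1}\to0.$$
Up to sign it is split by $a'\mapsto\delta\bar a'$. This completes the induction.
\end{proof}

For the curves treated in \cite{BD}, the local cochains give the answer in (2) without the factor $S$. So the full cohomology is in general much larger than the local one.

\medskip\noindent{\bf Example 3.} Let $X=\C^*$, so that $S=\C[\omega]$ with $\omega$ the Virasoro cocycle. The $\D$-module $P=t^\alpha\C[t^{\pm1}]$ has de Rham cohomology of dimensions $1,1$ if $\alpha\in\Z$, and none otherwise. Hence $H^*(W,\mathcal N(\C_\lambda,\alpha))=0$ unless $\alpha\in\Z$ and $\lambda=(3j^2\pm j)/2$. In that case
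$$\dim H^q(W,\mathcal N(\C_\lambda,\alpha))=\begin{cases}0,&q<j,\\1,&q=j,\\2,&q>j.\end{cases}$$
These are the dimensions known for continuous cohomology on the circle \cite{Fu}.\qed

\medskip\noindent{\bf Example 4.} For a $W$-module $M$ there is an exact sequence
$$H^{q-2}(W,M)\xrightarrow{\omega}H^q(W,M)\to H^q(\Vir,M)\to H^{q-1}(W,M)\xrightarrow{\omega}H^{q+1}(W,M).$$
In the nonzero cases of Example 3, $\omega$ acts injectively. So $H^q(\Vir,\mathcal N(\C_\lambda,\alpha))$ has dimensions $1,2,1$ in degrees $j,j+1,j+2$, and vanishes in all other degrees.

In the same way, $H^*(\Vir)$ is one dimensional in degrees $0$ and $3$ and zero elsewhere. By Theorem \ref{adjoint}, $H^*(\Vir,S^iW)=0$ for all symmetric powers with $i\ge1$. The module $S^r\Vir$ is filtered by powers of the central element, with quotients $S^iW$, $0\le i\le r$. Therefore
\begin{equation}\label{vir}
H^*(\Vir,S^r\Vir)\cong H^*(\Vir),\qquad\forall\ r\ge0.
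\end{equation}
In particular $H^q(\Vir,\Vir)$ is one dimensional for $q=0,3$ and zero otherwise. The cases $q\le3$ agree with \cite{Fi,Sc,ES2}.\qed

\section{Deformations of $\V$ and of enveloping algebras}

A Lie algebra $\g$ with $H^2(\g,\g)=0$ has only trivial formal deformations. The same holds for an associative algebra whose second Hochschild cohomology $HH^2$ vanishes \cite{Ge}. This concerns formal deformations only: $W$ does have nontrivial global ones \cite{FS}.

\begin{theorem}
\begin{enumerate}
\item For every smooth connected affine variety $X$ of positive dimension, the Lie algebra $\V$ is formally rigid.
\item We have $HH^1(U(W))=0$ and $\dim HH^2(U(W))=1$.
\item We have $HH^1(U(\Vir))=HH^2(U(\Vir))=0$. Thus every derivation of the enveloping algebra $U(\Vir)$ is inner, and every formal deformation of it as an associative algebra is trivial.
\end{enumerate}
\end{theorem}

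\begin{proof}
Part (1) follows from Theorem \ref{adjoint}.

For any Lie algebra $\g$, the space $HH^q(U(\g))$ is the cohomology of $\g$ with coefficients in the adjoint module $U(\g)\cong\bigoplus_{r\ge0}S^r\g$. The algebras $W$ and $\Vir$ are finitely presented \cite{St,FNZ}. So for these algebras the trivial module has a free resolution that is finitely generated in degrees at most two, and $H^1$ and $H^2$ commute with direct sums. Hence
$$HH^q(U(\g))=\bigoplus_{r\ge0}H^q(\g,S^r\g),\qquad q=1,2.$$
For $\g=W$, only $r=0$ contributes by Theorem \ref{adjoint}, which gives (2). For $\g=\Vir$, every summand vanishes by \eqref{vir}, which gives (3).
\end{proof}

\end{document}
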